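\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,top=40mm,bottom=40mm,left=30mm,right=30mm]{geometry}

\newcommand\bR{{\mathbb{R}}}
\newcommand\cA{{\mathcal{A}}}
\newcommand\cL{{\mathcal{L}}}
\newcommand\cN{{\mathcal{N}}}
\newcommand\cT{{\mathcal{T}}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ass}[thm]{Assumption}

\begin{document}

\title[Pulses in a bulk--surface system by reflection]{A reflection proof of the existence of pulse solutions in a bulk--surface reaction--diffusion system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Watanabe's theorem that a planar bulk--surface model of cell polarization has a stationary pulse near each nondegenerate critical point of a potential built from the Neumann Green's function. The original proof rests on a nonlocal inner profile and on estimates for its algebraic tails. We use only the classical, exponentially decaying front. The equation for the pulse center is obtained by subtracting from the solution its mirror image, which cancels the contribution of the logarithmic singularity without computing it. The argument also locates the pulse to within $O(\eps)$.
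\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
This paper is about stationary solutions of the bulk--surface system
\begin{equation}\label{eq:model}
\left\{
\begin{aligned}
\eps u_t &= \eps^2 u_{ss} + f(u,v) &&\text{on }\Gamma,\\
\eps v_t &= D\Delta v &&\text{in }\Omega,\\
D\partial_n v &= -f(u,v) &&\text{on }\Gamma,\\
\partial_n v &= 0 &&\text{on }\Gamma_j\quad(j=1,\dots,N).
\end{aligned}
\right.
\end{equation}
The domain $\Omega\subset\bR^2$ is smooth and bounded, with boundary components $\Gamma,\Gamma_1,\dots,\Gamma_N$, $N\ge0$, and $\Gamma$ need not be the outer one. We write $s$ for arc length on $\Gamma$ and $n$ for the outward normal. The constant $D>0$ is fixed, $\eps>0$ is small, and $f$ is bistable in $u$. The unknowns describe a protein that is active on the membrane and inactive in the cytosol. Its total mass
\[
M=\int_\Gamma u\,ds+\int_\Omega v\,dx
\]
is constant in time, and this constraint can stop an advancing front and leave a polarized cell \cite{mori2008,cusseddu2019}.

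We recall the work closest to ours. When both species diffuse in the same domain, stationary transition layers have been constructed on an interval \cite{kuwamura2023} and under radial symmetry \cite{he2026}. Solutions with several layers are studied in the limit $D\to\infty$ in \cite{ikeda2026}. For \eqref{eq:model} with finite $D$, Watanabe \cite{watanabe-dyn} found by formal asymptotics that a pulse drifts under a potential $E$ determined by the shape of $\Omega$. He then proved in \cite{watanabe-ex} that every nondegenerate critical point of $E$ carries a stationary pulse. We know of no other proof of that theorem.

The difficulty is that the shape of $\Omega$ acts on the pulse at order $\eps^2$, whereas the singularity of the Green's function acts already at order $\eps$. In \cite{watanabe-ex}, the larger effect is built into the approximate solution. This requires solving an inner problem that contains the half-Laplacian, proving algebraic decay for its solution and the derivatives, and matching these tails with the Green's function on $\Gamma$.

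Our aim is to show that all three steps can be omitted. The larger effect is symmetric about the center of the pulse and therefore cannot move it. To use this fact, we solve a pinned problem with only $O(\eps)$ accuracy and compare its exact solution with the reflection of that solution. We work in the maximum norm, where the linear estimate follows from an explicit barrier. No result of \cite{watanabe-dyn,watanabe-ex} is assumed.

Several ideas are borrowed. The elimination of $v$, the use of its mean as an unknown, and the use of a topological argument at the end follow \cite{watanabe-ex}. The formal computation in \cite{watanabe-dyn} already notes that the first corrections at the two layers coincide, and Proposition~\ref{prop:c} can be read as a rigorous form of that cancellation. Comparison with a disc up to a smooth kernel is familiar from the Steklov problem \cite{girouard2014}. Lyapunov--Schmidt reduction with multipliers \cite{delpino}, prescribing the value of $u$ at a layer (as in \cite{kuwamura2023,ikeda2026}), and dividing by a positive supersolution \cite{protter1967} are standard devices.

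Section~\ref{sec:main-result} states the theorem. Section~\ref{sec:auxiliary} passes to a scalar equation on $\Gamma$, and Section~\ref{sec:construction} defines the approximate pulse. Section~\ref{sec:reduction} contains the reduction, the reflection argument and the end of the proof.

\section{Main result}\label{sec:main-result}
We begin with the setting, which is that of \cite{watanabe-ex}. Put $L=|\Gamma|$, identify $\Gamma$ with $\bR/L\mathbb Z$ by an arc-length parametrization $\gamma$, and let $d_\Gamma$ be the distance on $\bR/L\mathbb Z$.

\begin{ass}\label{ass:f}
The function $f\in C^\infty(\bR^2)$ has the following properties.
\begin{enumerate}
\item (Bistability) For $v$ in an open interval $I_f$, the zeros of $f(\cdot,v)$ are $h_-(v)<h_0(v)<h_+(v)$, with $f_u(h_\pm(v),v)<0<f_u(h_0(v),v)$.
\item (Mass balance) The function $J(v):=\int_{h_-(v)}^{h_+(v)}f(u,v)\,du$ satisfies $J(v_*)=0$ and $J'(v_*)\ne0$ at some $v_*\in I_f$.
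\end{enumerate}
\end{ass}

The further condition $f_v(h_\pm(v),v)>0$ imposed in \cite{watanabe-ex} will not be needed. We abbreviate $h_\pm:=h_\pm(v_*)$ and $\Delta h:=h_+-h_-$. Since $f(h_\pm,v_*)=0$,
\begin{equation}\label{eq:Jprime}
J'(v_*)=\int_{h_-}^{h_+}f_v(u,v_*)\,du .
\end{equation}
The stationary problem is
\begin{equation}\label{eq:steady}
\left\{
\begin{aligned}
\eps^2u''+f(u,v)&=0 &&\text{on }\Gamma,\\
\Delta v&=0 &&\text{in }\Omega,\\
D\partial_nv&=-f(u,v) &&\text{on }\Gamma,\\
\partial_nv&=0 &&\text{on }\Gamma_j\quad(j=1,\dots,N).
\end{aligned}
\right.
\end{equation}
We fix a mass $M$ with $Lh_-<M-|\Omega|v_*<Lh_+$, so that
\[
w_*:=\frac{M-|\Omega|v_*-Lh_-}{2\Delta h}\in(0,L/2).
\]

Let $G$ be the Neumann Green's function, determined by $\Delta_xG=|\Omega|^{-1}-\delta(x-y)$ in $\Omega$, $\partial_{n_x}G=0$ on $\partial\Omega$, and $\int_\Omega G\,dx=0$. We use two classical facts about it. First, if $g\in C^\infty(\Gamma)$ has mean zero, then $\int_\Gamma G(\cdot,\gamma(\sigma))g(\sigma)\,d\sigma$ is a harmonic function in $C^\infty(\bar\Omega)$ with mean zero, whose normal derivative is $g$ on $\Gamma$ and $0$ on each $\Gamma_j$. Second,
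\[
G_\Gamma(s,\sigma):=G(\gamma(s),\gamma(\sigma))=-\frac1\pi\log|\gamma(s)-\gamma(\sigma)|+H_\Gamma(s,\sigma),
\]
where $H_\Gamma$ is symmetric and smooth on $\Gamma\times\Gamma$.\footnote{By Green's formula, the operator $\mathcal G$ on $\partial\Omega$ with kernel $G$ equals $2\mathcal S-2\mathcal D\mathcal G$ up to a smooth rank-one term, where $\mathcal S$ and $\mathcal D$ are the single and double layer operators. On smooth plane curves $\mathcal D$ has a smooth kernel. So does $\mathcal D\mathcal G$, because $\mathcal G$ is symmetric and continuous on $C^\infty(\partial\Omega)$.}

The theorem to be proved is the main result of \cite{watanabe-ex}.

\begin{thm}\label{thm:main}
Suppose that $s_{0,*}$ is a nondegenerate critical point of $E(\cdot;w_*)$, where
\[
E(s;w):=2G_\Gamma(s-w,s+w)-H_\Gamma(s+w,s+w)-H_\Gamma(s-w,s-w).
\]
For all small $\eps>0$ there is a solution $(U_\eps,V_\eps)\in C^\infty(\Gamma)\times C^\infty(\bar\Omega)$ of \eqref{eq:steady} such that:
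\begin{itemize}
\item Given $\theta>0$ and $\rho>0$, for all small $\eps$ we have
\begin{equation}\label{eq:U-conv}
\begin{cases}
|U_\eps(s)-h_+|<\theta&\text{if }d_\Gamma(s,s_{0,*})<w_*-\rho,\\
|U_\eps(s)-h_-|<\theta&\text{if }d_\Gamma(s,s_{0,*})>w_*+\rho.
\end{cases}
\end{equation}
\item $\|V_\eps-v_*\|_{L^\infty(\bar\Omega)}=O(\eps)$, and for $x\in\bar\Omega$,
\begin{equation}\label{eq:V-rep}
V_\eps(x)=\frac M{|\Omega|}-\frac1{|\Omega|}\int_\Gamma U_\eps\,d\sigma+\frac{\eps^2}D\int_\Gamma G(x,\gamma(\sigma))U_\eps''(\sigma)\,d\sigma .
\end{equation}
\end{itemize}
\end{thm}

\textbf{Proof strategy.}
We fix a center $s_0$ and a half-width $w$, and pin the two layers at $s_0\pm w$. Two scalar unknowns compensate for the pinning: the mean of $v$ and a drift speed $c$. One application of the contraction principle solves the pinned problem. Reflection about $s_0$ reverses the sign of $c$ and preserves the problem, except for a smooth term of size $\eps^2$. Subtracting the reflected equation shows that $\eps^{-2}c$ is a nonzero multiple of $E'(s_0;w)$ up to $O(\eps)$. It remains to choose $(s_0,w)$ so that $c=0$ and the mass equals $M$.

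\section{Auxiliary problem}\label{sec:auxiliary}
Set $\delta:=\frac14\min(w_*,L/2-w_*)$. From now on $s_0\in\Gamma$, $|w-w_*|\le\delta$, and $\eps$ is small. Constants $C$ and $O$-terms are uniform in $\eps,s_0,w$, and $O$-terms for functions refer to the maximum norm $\|\cdot\|$ on $\Gamma$. We write
\[
\|\phi\|_\eps:=\|\phi\|+\eps^2\|\phi''\|,\qquad
\langle\phi,\psi\rangle:=\int_\Gamma\phi\psi\,ds,\qquad
(S\phi)(s):=\phi(-s).
\]
Measuring arc length from $s_0$, define
\[
\cT\phi(s):=\frac{\eps^2}D\int_\Gamma G_\Gamma(s_0+s,s_0+\sigma)\phi''(\sigma)\,d\sigma .
\]
In \eqref{eq:steady} we have $D\partial_nv=\eps^2u''$ on $\Gamma$. If $v$ has mean $v_*+\mu$, its trace is therefore $v_*+\mu+\cT u$. This leads to the following problem for $u\in C^2(\Gamma)$ and $\mu\in\bR$:
\begin{equation}\label{eq:aux}
\eps^2u''+f(u,v_*+\mu+\cT u)=0,\qquad |\Omega|(v_*+\mu)+\int_\Gamma u\,ds=M .
\end{equation}

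We split off from $G_\Gamma$ the kernel of a disc with perimeter $L$:
\[
G_\Gamma(s,\sigma)=k(s-\sigma)+R(s,\sigma),\qquad
k:=-\frac1\pi\log|\ell|,\qquad \ell(t):=\frac L\pi\sin\frac{\pi t}L .
\]
Near the diagonal, $(\gamma(s)-\gamma(\sigma))/\ell(s-\sigma)$ is smooth, and on the diagonal it is the unit vector $\gamma'(s)$. Hence $R$ is smooth and symmetric on $\Gamma\times\Gamma$, and $R(s,s)=H_\Gamma(s,s)$. Accordingly $\cT=\eps^2(K+B)$, where
\[
K\phi:=\frac1D\,k*\phi'',\qquad
B\phi(s):=\frac1D\int_\Gamma R(s_0+s,s_0+\sigma)\phi''(\sigma)\,d\sigma .
\]

\begin{lem}\label{lem:T}
We have $SK=KS$. Moreover, $\|B\phi\|\le C\|\phi\|$ and $\|\cT\phi\|\le C\eps\|\phi\|_\eps$ for $\phi\in C^2(\Gamma)$.
\end{lem}
\begin{proof}
The first claim holds because $k$ is even, and the second follows from two integrations by parts. For the third, let $k_\eps:=-\frac1{2\pi}\log(\ell^2+\eps^2)$, a smooth function on $\Gamma$. For $|t|\le L/2$ we have $|\ell(t)|\ge|t|/2$, so
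\[
|k(t)-k_\eps(t)|\le\log\Big(1+\frac{4\eps^2}{t^2}\Big),\qquad
|k_\eps''(t)|\le\frac C{t^2+\eps^2}.
\]
The integrals of these bounds over $\bR$ are $C\eps$ and $C/\eps$. Thus $k*\phi''=(k-k_\eps)*\phi''+k_\eps''*\phi$ is bounded by $C\eps^{-1}\|\phi\|_\eps$.
\end{proof}

The potential $E$ will enter through the next identity, in which $R_1,R_2$ are the partial derivatives of $R$.

\begin{lem}\label{lem:E}
Let $r(s):=R_2(s_0+s,s_0+w)-R_2(s_0+s,s_0-w)$. Then $r(-w)-r(w)=\frac12E'(s_0;w)$.
\end{lem}
\begin{proof}
With $s_\pm:=s_0\pm w$ we have $E(s_0;w)=2k(2w)+2R(s_-,s_+)-R(s_-,s_-)-R(s_+,s_+)$. Differentiate in $s_0$ and use $R_1(s,\sigma)=R_2(\sigma,s)$ to get
\[
\tfrac12E'(s_0;w)=R_2(s_-,s_+)-R_2(s_-,s_-)-R_2(s_+,s_+)+R_2(s_+,s_-).\qedhere
\]
\end{proof}

\section{Construction of approximate solutions}\label{sec:construction}
Let $U$ be the classical front,
\[
U''+f(U,v_*)=0\ \text{ on }\bR,\qquad U(\pm\infty)=h_\pm,\qquad U(0)=h_0(v_*).
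\]
It exists because $J(v_*)=0$. It satisfies $U'>0$, and $U-h_\pm$ decays exponentially at $\pm\infty$ with all its derivatives \cite[Lemma~2.1]{fife1973}. Put $\kappa:=\int_\bR(U')^2$.

Fix a smooth nondecreasing function $\eta$ on $\bR$ with $\eta(t)=t$ for $|t|\le\delta$ and $\eta'(t)=0$ for $|t|\ge2\delta$. Our approximate solution is
\[
u_\eps:=U\circ\xi_\eps,\qquad \xi_\eps(s):=\frac{\eta(w-|s|)}\eps\quad(|s|\le L/2).
\]
It is even. It is also constant near $0$ and near $\pm L/2$, hence smooth on $\Gamma$. Define
\[
a:=f_u(u_\eps,v_*),\qquad b:=f_v(u_\eps,v_*),\qquad \cL\phi:=\eps^2\phi''+a\phi .
\]
Let $Z_\pm:=\mp u_\eps'$ where $0<\pm s<L/2$, and $Z_\pm:=0$ elsewhere. These functions are smooth and nonnegative, $\int_\Gamma Z_\pm\le\Delta h$, and $u_\eps'=Z_--Z_+$.

\begin{lem}\label{lem:approx}
We have $\|u_\eps\|_\eps+\eps\|u_\eps'\|\le C$ and
\begin{align}
\eps^2u_\eps''+f(u_\eps,v_*)&=O(\eps),& \cL Z_\pm&=O(\eps),\label{eq:residual}\\
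\textstyle\int_\Gamma u_\eps\,ds&=Lh_-+2w\Delta h+O(\eps),& \langle\eps u_\eps',Z_\pm\rangle&=\mp\kappa+O(\eps).\label{eq:integrals}
\end{align}
Uniformly for $g$ in a bounded subset of $C^1(\Gamma)$,
\begin{equation}\label{eq:concentration}
\langle g,Z_\pm\rangle=\Delta h\,g(\pm w)+O(\eps),\qquad
\langle bg,Z_\pm\rangle=J'(v_*)\,g(\pm w)+O(\eps).
\end{equation}
\end{lem}
\begin{proof}
In the two inner regions $|s\mp w|<\delta$, put $s=\pm(w-\eps\xi)$. Then $u_\eps=U(\xi)$ and $Z_\pm=\eps^{-1}U'(\xi)$, so the left-hand sides in \eqref{eq:residual} vanish there. In the remaining outer region, $|\xi_\eps|\ge\delta/\eps$ and the derivatives of $\xi_\eps$ are $O(\eps^{-1})$. There $u_\eps$ is exponentially close to $h_+$ or $h_-$, and its derivatives are exponentially small, as $\eps\downarrow0$. This proves the first bound and \eqref{eq:residual}.

In each integral, the outer region can now be replaced by its limit. In the inner regions we change variables to $\xi$ and use $g(\pm(w-\eps\xi))=g(\pm w)+O(\eps|\xi|)$. The formulas follow from the exponential decay of $U-h_\pm$ and $U'$, together with $\int_\bR U'=\Delta h$ and $\int_\bR f_v(U,v_*)U'=J'(v_*)$, which is \eqref{eq:Jprime}.
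\end{proof}

\section{Reduction to finite dimension}\label{sec:reduction}
Let $X:=C^2(\Gamma)\times\bR^2$, with elements $\Phi=(\phi,\mu,c)$ and norm $\|\Phi\|_X:=\|\phi\|_\eps+|\mu|+|c|$. We call $\Phi$ \emph{pinned} if $\phi(w)=\phi(-w)=0$. We look for a pinned $\Phi$ such that $u:=u_\eps+\phi$ solves
\begin{equation}\label{eq:pinned}
\eps^2u''+c\,\eps u_\eps'+f(u,v_*+\mu+\cT u)=0 .
\end{equation}
This equation reads $\cA\Phi+\cN(\Phi)=0$, where
\begin{align*}
\cA\Phi&:=\cL\phi+\mu b+c\,\eps u_\eps',\\
\cN(\Phi)&:=\eps^2u_\eps''+f(u,v_*+\mu+\cT u)-a\phi-\mu b .
\end{align*}

\subsection{Linearized operator and nonlinear term}
Since $\langle\cL\phi,Z_\pm\rangle=\langle\phi,\cL Z_\pm\rangle$, Lemma~\ref{lem:approx} gives
\begin{equation}\label{eq:pairing}
\langle\cA\Phi,Z_\pm\rangle=J'(v_*)\mu\mp\kappa c+O(\eps\|\Phi\|_X)\qquad(\Phi\in X).
\end{equation}

\begin{lem}\label{lem:linear}
For each $g\in C(\Gamma)$ there is exactly one pinned $\Phi=:\cA^{-1}g$ with $\cA\Phi=g$, and $\|\Phi\|_X\le C\|g\|$. For fixed $\eps$, the operator $\cA^{-1}:C(\Gamma)\to X$ is norm continuous in $w$.
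\end{lem}
\begin{proof}
\textbf{Step 1. A barrier.}
For $\beta>0$ let $W(\xi):=1+\beta(1-e^{-|\xi|})U'(\xi)$. We have $U'''+f_u(U,v_*)U'=0$. Also $\xi U''(\xi)\le0$, by bistability and $U(0)=h_0(v_*)$. Hence for $\xi\ne0$,
\[
W''+f_u(U,v_*)W=f_u(U,v_*)+\beta e^{-|\xi|}\big(2\operatorname{sgn}(\xi)U''-U'\big)\le f_u(U,v_*)-\beta e^{-|\xi|}U'.
\]
As $f_u(h_\pm,v_*)<0$ and $U'>0$, we can fix $\alpha,\beta>0$ so that the right-hand side is at most $-2\alpha$ on $\bR$. Put $W_\eps:=W\circ\xi_\eps$. Away from $\pm w$, the functions $\eps^2W_\eps''$ and $W''\circ\xi_\eps$ agree in the inner regions and are exponentially small in the outer region. Therefore
\[
1\le W_\eps\le C\ \text{ on }\Gamma,\qquad \cL W_\eps\le-\alpha\ \text{ on }\Gamma\setminus\{\pm w\}.
\]
Let $\phi(\pm w)=0$ and $t:=\max_\Gamma\phi/W_\eps$. If $t>0$, then $\phi-tW_\eps$ attains its maximum $0$ at a point other than $\pm w$, and at that point $\cL\phi\le t\cL W_\eps\le-\alpha t$. The same applies to $-\phi$, so $\|\phi\|\le C\|\cL\phi\|$. Since $\eps^2\phi''=\cL\phi-a\phi$, we conclude that $\|\phi\|_\eps\le C\|\cL\phi\|$.

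\textbf{Step 2. Inversion.}
Let $\Phi$ be pinned and $\cA\Phi=g$. The two equations \eqref{eq:pairing} and $J'(v_*)\ne0$ give $|\mu|+|c|\le C\|g\|+C\eps\|\Phi\|_X$. Step~1 gives $\|\phi\|_\eps\le C(\|g\|+|\mu|+|c|)$. Thus $\|\Phi\|_X\le C\|g\|$ for small $\eps$.

In particular, the map $\Phi\mapsto(\cA\Phi,\phi(w),\phi(-w))$ from $X$ to $C(\Gamma)\times\bR^2$ is injective. It is a compact perturbation of the isomorphism $\Phi\mapsto(\eps^2\phi''-\phi,\mu,c)$, so it is invertible. It is norm continuous in $w$, and hence so is its inverse.
\end{proof}

\begin{lem}\label{lem:N}
We have $\cN(0)=O(\eps)$. For each fixed $A>0$, the map $\cN:X\to C(\Gamma)$ has Lipschitz constant $O(\eps)$ on the ball $\|\Phi\|_X\le A\eps$.
\end{lem}
\begin{proof}
By Lemma~\ref{lem:T}, $\cT u_\eps=O(\eps)$, so the first claim follows from \eqref{eq:residual}. On the ball, $v:=v_*+\mu+\cT u$ satisfies $(u,v)=(u_\eps,v_*)+O(\eps)$. Hence the derivative
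\[
\cN'(\Phi)[\dot\phi,\dot\mu,\dot c]=\big(f_u(u,v)-a\big)\dot\phi+\big(f_v(u,v)-b\big)\dot\mu+f_v(u,v)\cT\dot\phi
\]
has norm $O(\eps)$, again by Lemma~\ref{lem:T}.
\end{proof}

\subsection{Finite-dimensional problem}
We first solve the pinned problem for every position and width.

\begin{prop}\label{prop:fixed}
For small $\eps$, equation \eqref{eq:pinned} has a pinned solution $\Phi=(\phi,\mu,c)$ that is continuous in $(s_0,w)$ and satisfies $\|\Phi\|_X\le A\eps$, with $A$ independent of $\eps,s_0,w$.
\end{prop}
\begin{proof}
By Lemmas~\ref{lem:linear} and~\ref{lem:N}, we can fix $A$ with $\|\cA^{-1}\cN(0)\|_X\le A\eps/2$, and for small $\eps$ the map $-\cA^{-1}\cN$ is $\frac12$-Lipschitz on the ball $\|\Phi\|_X\le A\eps$. It is thus a contraction of this ball into itself, and its fixed point is a pinned solution. The map depends continuously on $(s_0,w)$, since $s_0$ enters only through the smooth kernel of $B$. So the fixed point is continuous as well.
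\end{proof}

At this point we know only that $c=O(\eps)$. Reflection yields two more orders.

\begin{prop}\label{prop:c}
The solution of Proposition~\ref{prop:fixed} satisfies
\begin{equation}\label{eq:c}
c=-\eps^2\,\frac{\Delta h\,J'(v_*)}{4D\kappa}\,E'(s_0;w)+O(\eps^3).
\end{equation}
\end{prop}
\begin{proof}
Put $\check\Phi:=(S\phi,\mu,-c)$ and $\Psi:=\Phi-\check\Phi=(\phi-S\phi,0,2c)$. Both are pinned, and $\|\check\Phi\|_X=\|\Phi\|_X$. Since $a,b$ are even and $u_\eps'$ is odd, $\cA\check\Phi=S\cA\Phi=-S\cN(\Phi)$. Therefore
\begin{equation}\label{eq:difference}
\cA\Psi=\big[\cN(\check\Phi)-\cN(\Phi)\big]+\big[S\cN(\Phi)-\cN(\check\Phi)\big].
\end{equation}
The first bracket is $O(\eps\|\Psi\|_X)$ by Lemma~\ref{lem:N}. As $u_\eps$ is even, the second bracket equals
\[
f(Su,v_*+\mu+S\cT u)-f(Su,v_*+\mu+\cT Su)=\big(b+O(\eps)\big)(S\cT-\cT S)u,
\]
by the mean value theorem. The singular operator $K$ commutes with $S$ and drops out. Using $\|B\phi\|+\|BS\phi\|\le C\eps$, we are left with
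\[
(S\cT-\cT S)u=\eps^2(SB-BS)u=\eps^2(SBu_\eps-Bu_\eps)+O(\eps^3).
\]
One integration by parts and \eqref{eq:concentration} give
\[
Bu_\eps(s)=\frac1D\big\langle R_2(s_0+s,s_0+\cdot),Z_+-Z_-\big\rangle=\frac{\Delta h}D\,r(s)+O(\eps),
\]
with $r$ as in Lemma~\ref{lem:E}. Hence \eqref{eq:difference} becomes
\[
\cA\Psi=\eps^2\frac{\Delta h}D\,b\,(Sr-r)+O\big(\eps\|\Psi\|_X+\eps^3\big).
\]
Lemma~\ref{lem:linear} now shows that $\|\Psi\|_X=O(\eps^2)$, so the error term is $O(\eps^3)$. Pair the equation with $Z_+$, using \eqref{eq:pairing} on the left and \eqref{eq:concentration} on the right:
\[
-2\kappa c=\eps^2\frac{\Delta h\,J'(v_*)}D\big(r(-w)-r(w)\big)+O(\eps^3).
\]
By Lemma~\ref{lem:E}, this is \eqref{eq:c}.
\end{proof}

We finish with the Poincar\'e--Miranda theorem (see \cite{vrahatis1989}): two continuous real functions on a closed rectangle have a common zero if the first has opposite signs on one pair of opposite sides and the second has opposite signs on the other pair.

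\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
\textbf{Step 1. Choice of $(s_0,w)$.}
By \eqref{eq:integrals} and $\|\Phi\|_X\le A\eps$, the mass defect is
\[
m:=|\Omega|(v_*+\mu)+\int_\Gamma u\,ds-M=2\Delta h\,(w-w_*)+O(\eps).
\]
Fix $A_1$ so large that $\pm m>0$ for $w=w_*\pm A_1\eps$ and all $s_0$. For $|w-w_*|\le A_1\eps$ and all $s_0$, \eqref{eq:c} gives
\[
\Big|\frac{4D\kappa}{\eps^2\Delta h\,J'(v_*)}\,c+E'(s_0;w_*)\Big|\le C_1\eps
\]
with a constant $C_1$. Fix $A_2>C_1/|E''(s_{0,*};w_*)|$. By Taylor's formula, for small $\eps$ the function $c$ has opposite signs on the two sides $s_0=s_{0,*}\pm A_2\eps$. Hence $c=m=0$ at some point $(s_{0,\eps},w_\eps)$ with
\begin{equation}\label{eq:location}
|s_{0,\eps}-s_{0,*}|\le A_2\eps,\qquad|w_\eps-w_*|\le A_1\eps .
\end{equation}
For these parameters, $(u,\mu)$ solves \eqref{eq:aux}.

\textbf{Step 2. Return to the system.}
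The operator $K$ multiplies $e^{2\pi ijs/L}$ by $-2\pi|j|/(DL)$, and $B$ has a smooth kernel. So $\cT$ maps $H^{p+1}(\Gamma)$ to $H^p(\Gamma)$. If $u\in H^{p+1}$ for an integer $p\ge1$, then $f(u,v_*+\mu+\cT u)\in H^p$, and \eqref{eq:aux} gives $u\in H^{p+2}$. Thus $u$ is smooth.

Set $U_\eps:=u(\cdot-s_{0,\eps})$ and define $V_\eps$ by \eqref{eq:V-rep}. Then $V_\eps\in C^\infty(\bar\Omega)$ is harmonic, with $D\partial_nV_\eps=\eps^2U_\eps''$ on $\Gamma$ and $\partial_nV_\eps=0$ on each $\Gamma_j$. Because $m=0$,
\[
V_\eps(\gamma(s_{0,\eps}+s))=v_*+\mu+\cT u(s).
\]
Hence $(U_\eps,V_\eps)$ solves \eqref{eq:steady}, and $V_\eps=v_*+O(\eps)$ on $\Gamma$ by Lemma~\ref{lem:T}. By the maximum principle and Hopf's lemma, $V_\eps$ attains its extrema on $\Gamma$, so the same bound holds on $\bar\Omega$.

Finally, the definition of $u_\eps$ and $\|\phi\|\le A\eps$ give
\[
U_\eps(s)=U\big(\eps^{-1}\eta(w_\eps-d_\Gamma(s,s_{0,\eps}))\big)+O(\eps).
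\]
Together with \eqref{eq:location} and $U(\pm\infty)=h_\pm$, this proves \eqref{eq:U-conv}.
\end{proof}

\section{Conclusion}
We have reproved the existence theorem of \cite{watanabe-ex} without a nonlocal inner problem. Apart from regularity, the proof uses two properties of the singular part of $\cT$: its norm is $O(\eps)$, and it commutes with reflection. The algebraic tails found in \cite{watanabe-ex} are contained in the correction $\phi$ and never have to be described. The leading term of the multiplier $c$ in \eqref{eq:c} is exactly the drift speed derived formally in \cite{watanabe-dyn}.

The proof gives slightly more than Theorem~\ref{thm:main}. It provides the rate \eqref{eq:location}, and it uses nondegeneracy only to produce a sign change. If $E'(\cdot;w_*)$ is positive at one end of an arc and negative at the other, Step~1 applies on that arc and yields a pulse centered in it for all small $\eps$. We have not addressed the stability of the pulses or the validity of the drift law for the evolution problem \eqref{eq:model}.

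\begin{thebibliography}{99}

\bibitem{mori2008}
Y.~Mori, A.~Jilkine and L.~Edelstein-Keshet,
Wave-pinning and cell polarity from a bistable reaction-diffusion system,
\emph{Biophys. J.} \textbf{94} (2008), 3684--3697.

\bibitem{cusseddu2019}
D.~Cusseddu, L.~Edelstein-Keshet, J.~A.~Mackenzie, S.~Portet and A.~Madzvamuse,
A coupled bulk-surface model for cell polarisation,
\emph{J. Theoret. Biol.} \textbf{481} (2019), 119--135.

\bibitem{kuwamura2023}
M.~Kuwamura, T.~Teramoto and H.~Ikeda,
Single transition layer in mass-conserving reaction-diffusion systems with bistable nonlinearity,
arXiv:2305.00227.

\bibitem{he2026}
X.~He, Q.-X.~Liu and D.~Ye,
Radially symmetric transition-layer solutions in mass-conserving reaction-diffusion systems with bistable nonlinearity,
arXiv:2602.06779.

\bibitem{ikeda2026}
H.~Ikeda, M.~Kuwamura and T.~Teramoto,
Multi-layered metastable patterns in mass-conserving reaction-diffusion shadow systems with bistable nonlinearity,
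arXiv:2612.28425.

\bibitem{watanabe-dyn}
R.~Watanabe,
Geometry-induced pulse dynamics in a bulk--surface reaction--diffusion system for cell polarization,
\emph{J. Math. Biol.} \textbf{93} (2026), article 53; arXiv:2605.10006.

\bibitem{watanabe-ex}
R.~Watanabe,
Existence of pulse solutions in a bulk--surface reaction--diffusion system for cell polarization,
arXiv:2610.11512.

\bibitem{girouard2014}
A.~Girouard, L.~Parnovski, I.~Polterovich and D.~A.~Sher,
The Steklov spectrum of surfaces: asymptotics and invariants,
\emph{Math. Proc. Cambridge Philos. Soc.} \textbf{157} (2014), 379--389.

\bibitem{delpino}
M.~del Pino and J.~Wei,
\emph{Introduction to Lyapunov--Schmidt reduction methods for solving PDE's},
lecture notes.

\bibitem{protter1967}
M.~H.~Protter and H.~F.~Weinberger,
\emph{Maximum Principles in Differential Equations},
Prentice-Hall, 1967.

\bibitem{fife1973}
P.~C.~Fife,
Semilinear elliptic boundary value problems with small parameters,
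\emph{Arch. Rational Mech. Anal.} \textbf{52} (1973), 205--232.

\bibitem{vrahatis1989}
M.~N.~Vrahatis,
A short proof and a generalization of Miranda's existence theorem,
\emph{Proc. Amer. Math. Soc.} \textbf{107} (1989), 701--703.

\end{thebibliography}
\end{document}
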